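\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{se}[thm]{}
\def\Z{\mathbf{Z}}\def\Q{\mathbf{Q}}\def\R{\mathbf{R}}\def\C{\mathbf{C}}
\def\F{\mathbf{F}}\def\T{\mathcal{T}}\def\M{\mathcal{M}}\def\tZ{\widetilde Z}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Differential transcendence of deformation parameters]{The relation between rigid-analytic and algebraic deformation parameters is differentially transcendental}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The period of a Tate curve satisfies an algebraic differential equation in the Legendre parameter. We prove that in characteristic zero this has no analogue in higher genus. The Schottky group of a Mumford curve of genus at least two over $k((z))$ is never differentially algebraic if the curve is algebraic over $k(z)$. On a tame equivariant deformation space, the algebraic parameters and all their partial derivatives with respect to the rigid-analytic ones are algebraically independent. We prove corresponding results for complex Schottky uniformization.
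\end{abstract}

\maketitle

\section*{Introduction}

A Mumford curve can be given by an equation or by a Schottky group. When the curve moves, each description has its own parameters, and one wants to know what kind of function converts one set into the other. In genus one it is a modular function, which is transcendental but solves an algebraic differential equation of order three. This paper is about higher genus.

Let $X$ be a Mumford curve of genus $g\geq2$ over a valued field $K$, with Schottky group $\Gamma$, and let $G$ be a group of automorphisms of $X$. Then $G=N/\Gamma$ for a subgroup $N$ of $\PGL(2,K)$, and we have coverings
$$\Omega\xrightarrow{\ \Gamma\ }X\xrightarrow{\ G\ }Y.$$
If $Y$ has genus $h$ and there are $r$ branch points, then $(X,G)$ has $d=3h-3+r$ moduli. One can use \emph{algebraic parameters} $\lambda_1,\dots,\lambda_d$, which are independent rational functions on the moduli space of the pointed curve $Y$. One can also use \emph{analytic parameters} $t_1,\dots,t_d$, which are independent rational functions on the character variety of $N$. Cornelissen, Kato and Kontogeorgis \cite{CKK} asked for the nature of the map $t\mapsto\lambda(t)$. They expected that it is in general not algebraic, and expressed it as an infinite product in three examples.

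Suppose that $K$ has characteristic zero and that $|G|$ is invertible in the residue field. Our answer is that \emph{the map $\lambda(t)$ satisfies no algebraic partial differential equation whatsoever} (Theorem \ref{B}). This includes the whole Schottky space, where $G=1$. It also includes four point covers, for which $\lambda(t)$ is the product of cross ratios found in \cite{CKK} (Corollary \ref{four}).

Such a statement leaves open that some special family of curves, say a Shimura or Teichm\"uller curve, behaves like the Legendre family. We exclude this too: \emph{if $k$ has characteristic zero, every Mumford curve of genus at least two over $k((z))$ that is algebraic over $k(z)$ has a Schottky multiplier that satisfies no algebraic differential equation in $z$} (Theorem \ref{A}). So its Schottky group cannot be obtained by composing, inverting and integrating algebraic, hypergeometric, modular or Painlev\'e functions. Both results are deduced from theorems on Riemann surfaces (\ref{AC} and \ref{BC}).

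For $g=1$, Mahler \cite{Mah} showed that the order three cannot be lowered. Transcendence of the period of an individual Tate curve is the Mahler--Manin conjecture, proved over number fields in \cite{BDGP} and in characteristic $p$ by Voloch \cite{Vol}. Theorem \ref{A} is a function field counterpart in higher genus, with a conclusion that is false in genus one. For $g\geq2$, Ichikawa \cite{Ich} described the uniformization by universal power series, and Poineau and Turchetti \cite{PT} constructed it over $\Z$. We know of no earlier result on its differential transcendence. Results of the same kind in other settings are those of Becker and Bergweiler on conjugacies in complex dynamics \cite{BB}, and of Cantat and Loray on Painlev\'e VI \cite{CL}.

The proof linearizes a hypothetical equation. We show that each degeneration of the family yields an explicit solution of the linearized equation (Proposition \ref{key}). The reason is that an algebraic equation cannot tell the logarithm of a smoothing parameter from an independent variable. This is in the spirit of the density theorems of Schlesinger and Ramis for linear equations. We then twist one degeneration many times around another, and find solutions that no linear equation can have. In Lemma \ref{dense} we pass from Dehn twists to twist flows, an idea taken from \cite{GX} and \cite{CL}.

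\section{Differential equations and definable sets}

All fields have characteristic zero, except for residue fields and in the last remark. For an element of $\PGL(2)$, we write $\tr^2$ for the square of the trace divided by the determinant.

\begin{se}\label{indep}
Let $\lambda=(\lambda_1,\dots,\lambda_d)$ and $t=(t_1,\dots,t_d)$ be two systems of local coordinates on a manifold over $K$. We call them \emph{differentially independent} if the derivatives $\partial^It_a$ with respect to $\lambda$, for $|I|\geq0$, are algebraically independent over $K(\lambda)$. The field generated by $\lambda$, $t$ and the derivatives of order at most $e$ does not change if $\lambda$ and $t$ are interchanged. Its algebraic closure does not change under algebraic substitutions in $\lambda$ or in $t$. So the notion is symmetric, and for deformation parameters it does not depend on choices.

Let $F$ be a polynomial relation over $K(\lambda)$ among the derivatives of some functions $t_a$. Its \emph{linearization} is the operator
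\begin{equation}\label{lin}
(\dot t_a)\longmapsto\sum_{a,I}\frac{\partial F}{\partial(\partial^It_a)}\,\partial^I\dot t_a ,
\end{equation}
with coefficients evaluated at the given functions. If $F$ is a non-zero relation of least degree, this operator is not zero.
\end{se}

\begin{se}\label{omin}
``Definable'' means definable in $\R_{\rm an}$, the real field with the restrictions of analytic functions to compact boxes. We use three facts from \cite{DM}. Derivatives of definable functions are definable. A definable set has finitely many connected components, and they are definable. The exponential function is not definable on any half-line.
\end{se}

\section{The Tate curve}

It helps to see first what the method gives in genus one. Write the Legendre curve with parameter $\lambda$ as $\C^*/q^{\Z}$, with $q=e^{2\pi i\tau}$. Then $\tau(\lambda)$ solves a Schwarzian equation. The solutions of its linearization are the vector fields $p(\tau)\partial_\tau$ with $p$ a polynomial of degree at most two.

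At a cusp of the upper half plane, a cycle $a\tau+b$ is pinched. Its multiplier has logarithm $\ell=\pm2\pi i(a\tau+b)$, and the solution that we will attach to this cusp is a multiple of $\ell^2\partial_\tau$. There are infinitely many cusps, but these solutions span only three dimensions, because $\ell$ is an affine function of $n$ when a Dehn twist is applied $n$ times to the cycle. This is what fails when $\Gamma$ is not commutative.

\section{Schottky groups in a complex family}

Until Section \ref{mumford} we work over $\C$, with $g\geq2$.

\begin{se}[Projective structures]
Let $\Sigma$ be a closed surface of genus $g$, with Teichm\"uller space $\T$. Fix a surjection $\pi_1(\Sigma)\to\Gamma$, $\gamma\mapsto\bar\gamma$, that comes from a Schottky uniformization. Every point of $\T$ has a Schottky uniformization inducing this surjection. Let $M$ be the $\PGL(2,\C)$-character variety of $\pi_1(\Sigma)$, and $L\subset M$ that of $\Gamma$. When we write $\tr$, we have chosen a lift to $\SL(2,\C)$.

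Let $P\to\T$ be the bundle of projective structures. The holonomy map $\hol:P\to M$ is locally biholomorphic, by Hejhal, Earle and Hubbard (see \cite[Theorem 5.1]{Dum}). So Goldman's cup product form makes $P$ symplectic. The Schottky structures form a holomorphic section $S\cong\T$ of $P$, which $\hol$ identifies locally with $L$. The section $S$ is Lagrangian since $H^2(\Gamma,\C)=0$. The fibres of $P$ are Lagrangian since their tangent vectors are represented by forms of type $(1,0)$.

For a holomorphic function $H$ near $S$, let $\xi_H$ be the projection to $\T$ of its Hamiltonian vector field along $S$. To give $\xi_H$ is the same as to give $dH$ on the fibres. Hence
\begin{equation}\label{split}
dH\longmapsto(dH|_S,\ \xi_H)
\end{equation}
is an isomorphism from a cotangent space of $P$ to $T^*\T\oplus T\T$.
\end{se}

\begin{se}[Lengths]
For $\gamma\in\pi_1(\Sigma)$ and limit points $e,e'$ of the Schottky group, put
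$$c(\gamma;e,e')=\int d\log\frac{w-e}{w-e'},$$
integrated along the lift of $\gamma$ to $\Omega$ from a base point. Then
\begin{equation}\label{cocycle}
c(\gamma\gamma';e,e')=c(\gamma;e,e')+c(\gamma';\bar\gamma^{-1}e,\bar\gamma^{-1}e').
\end{equation}
If $\bar\gamma\neq1$, with repelling and attracting fixed points $\bar\gamma^-,\bar\gamma^+$, we set $\ell_\gamma=c(\gamma;\bar\gamma^-,\bar\gamma^+)$. This is a logarithm of the multiplier of $\bar\gamma$. It is holomorphic on $\T$, and $\re\ell_\gamma>0$. We extend it to a neighbourhood of $S$ as a logarithm of the multiplier, and write $\xi_\gamma$ for $\xi_{\ell_\gamma}$.
\end{se}

\begin{se}[Cusps]
Consider a smooth proper algebraic family of curves of genus $g$ over a smooth connected variety $Z$. Let $\tZ$ be the universal cover and $\Pi=\pi_1(Z)$. A marking gives a map $\tZ\to\T$. We restrict functions and vector fields along this map without changing notation.

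A \emph{cusp} consists of two things. The first is a locally biholomorphic map to $Z$ from the part $x\neq0$ of a polydisk with coordinates $(x,b)$. We require that the family extends to a stable curve over the polydisk, and that rational functions on $Z$ extend meromorphically. The second is a lift to $\tZ$ of the universal cover, on which we use the coordinates $(y,b)$ with $x=e^y$.

The nodes have neighbourhoods $\zeta\zeta'=x^{m_i}$, with $|\zeta|,|\zeta'|$ small, which we call \emph{necks}. We denote a cusp by $\alpha$ and its vanishing cycles by $\alpha_i$. Its monodromy $\theta_\alpha$ is the product of the $m_i$-th powers of the Dehn twists in the $\alpha_i$. The group $\Pi$ permutes the cusps. We put
$$H_\alpha=\sum_{\bar\alpha_i\neq1}m_i\,\ell_{\alpha_i}^2 .$$
\end{se}

\begin{lem}\label{koebe}
If $\bar\alpha_i\neq1$, then $|\ell_{\alpha_i}|\leq C/|\re y|$ for $\re y\ll0$. The estimate is uniform over all $\Pi$-translates of the cusp.
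\end{lem}

\begin{proof}
In the coordinate $\log\zeta$, the universal cover of the neck is a strip of width $m_i|\re y|+O(1)$. It embeds in $\Omega$, since $\bar\alpha_i$ has infinite order. On it, $\phi=(w-\bar\alpha_i^-)/(w-\bar\alpha_i^+)$ is univalent and omits $0$ and $\infty$. By Koebe's quarter theorem, $|\phi'/\phi|$ is at most $4$ divided by the distance to the boundary. Integrate over a segment of length $2\pi$ on the middle line.
\end{proof}

\section{A solution for every cusp}

Fix a cusp $\alpha$. On a neck, put $\delta=\zeta\partial_\zeta-\zeta'\partial_{\zeta'}$. Consider projective connections on the stable fibres that have the form $\delta^2\psi=Q_i\psi$ on the $i$-th neck, with $Q_i$ holomorphic in $(\zeta,\zeta')$. Two of them differ by a section of $\omega^2$, where $\omega$ is the dualizing sheaf. Since $H^1(\omega^2)=0$, they form an affine bundle $\overline P$ of rank $3g-3$ over the polydisk.

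\begin{lem}\label{neck}
Take a sequence in the cusp with $\re y\to-\infty$ and $b\to0$. Along a subsequence, the Schottky structures converge to a point $p_0\in\overline P$. For $p$ near $p_0$, there are holomorphic traceless matrices $R_i(p)$, with small eigenvalues $\pm\nu_i(p)$, such that the following hold.
\begin{enumerate}
\item The holonomy around the $i$-th neck is conjugate to $\exp(2\pi iR_i)$.
\item The holonomy representation is given by matrices that are polynomial in the entries of the $\exp(\pm m_iyR_i)$, with coefficients meromorphic in $p$. Replacing $y$ by $y+\sigma$ in these exponentials twists it along each $\alpha_i$ by $\exp(m_i\sigma R_i)$.
\item If $\bar\alpha_i\neq1$, then $\nu_i^2=Q_i(0,0)$ over $x=0$, and $\ell_{\alpha_i}=\pm4\pi i\nu_i$ near the late terms of the subsequence.
\end{enumerate}
\end{lem}

\begin{proof}
The developing map of a Schottky structure is univalent on every embedded disk. By the Kraus--Nehari inequality, the Schwarzian derivative of a univalent function is at most $6$ divided by the square of the distance to the boundary. Apply this to a fixed disk near each component of the central fibre. We see that the sequence is bounded in $\overline P$, so $p_0$ exists.

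Consider the developing map of $p_0$ on a punctured disk at the $i$-th node. If $\bar\alpha_i\neq1$, it is univalent on a half plane in $\log\zeta$, so $Q_i(0,0)=0$ by the same inequality. We then put $J=0$. If $\bar\alpha_i=1$, it is univalent in $\zeta$ and so extends across $\zeta=0$. This gives $Q_i(0,0)=\frac14$, and we put $J=\mathrm{diag}(\frac12,-\frac12)$.

Write the equation as a system with matrix $\bigl(\begin{smallmatrix}0&1\\Q_i&0\end{smallmatrix}\bigr)$, regarded as holomorphic in independent variables $\zeta,\zeta',p$. After a constant conjugation and after shrinking the neighbourhoods, the matrix is $J+A$. Here $A$ is as small as we like in the $\ell^1$-norm of power series on a bidisk in $(\zeta,\zeta')$. The operator $\Theta=\delta-\mathrm{ad}\,J$ is diagonal on matrix monomials, with integer eigenvalues. So the contraction principle solves
$$\Theta U+B=A(1+U)-UB$$
with small $B\in\ker\Theta$ and small $U$ in the sum of the other eigenspaces, holomorphically in $p$.

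The matrix $R_i=\zeta^{-J}B\zeta^J$ is a power series in $\zeta\zeta'=x^{m_i}$, so it is holomorphic in $p$. A fundamental solution on the neck is
$$(1+U)\,\zeta^J\zeta^{R_i}.$$
Its determinant is constant, so the small number $\tr R_i$ is an integer, hence zero. This gives (1). Crossing the neck changes $\log\zeta$ by $m_iy$ plus a constant, and transport outside the necks is holomorphic in $p$. Since $\zeta^J$ is rational in $\zeta$ as an element of $\PGL(2)$, we get (2). If $J=0$ and $x=0$, then $R_i=A(0,0)$. Finally, $\ell_{\alpha_i}$ and $\pm4\pi i\nu_i$ are small and have the same exponential. This gives (3).
\end{proof}

\begin{cor}\label{free}
The $\xi_{\alpha_i}$ with $\bar\alpha_i\neq1$ are linearly independent on a dense open subset of $\tZ$.
\end{cor}

\begin{proof}
On a stable curve, sections of $\omega^2$ take arbitrary values at the nodes. By (3), the $\nu_i^2$ therefore have independent differentials on the fibres of $\overline P$ near $p_0$. The same then holds for the $\ell_{\alpha_i}$. Independence at one point of $\tZ$ suffices, by analyticity.
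\end{proof}

Let $t_a$ be regular functions on $L$, viewed on $\tZ$. Let $F$ be a polynomial relation over $\C(Z)$ among their derivatives with respect to algebraic coordinates on $Z$. For a field $\xi$ of tangent vectors to $\T$ along $\tZ$, let $D_F\xi$ be the value of \eqref{lin} on $\dot t_a=\xi(t_a)$.

\begin{prop}\label{key}
For every cusp $\alpha$, we have $D_F\,\xi_{H_\alpha}=0$.
\end{prop}

\begin{proof}
Suppose not. Choose the sequence in Lemma \ref{neck} with $\im y$ bounded, and such that at each term all coefficients are regular and $D_F\xi_{H_\alpha}\neq0$.

Let $\hol(p,y)\in M$ be given by the formulas in \ref{neck}(2), with $y$ now independent of $x$. Let $W$ be the set of pairs $(p,y)$ such that $p$ lies in a small open box around $p_0$ and
$$x\neq0,\qquad|y\,\nu_i(p)|<C'\ \text{ for all }i,\qquad\hol(p,y)\in L.$$
The matrix $\exp(m_iyR_i)$ is a combination of $1$ and $yR_i$ whose coefficients are entire functions of the bounded quantity $y^2\nu_i^2$. So $W$ and the map $\hol$ on it are definable. For $C'$ large, $W$ contains the late terms of our sequence. This follows from Lemma \ref{koebe} if $\bar\alpha_i\ne1$, and for the other necks $R_i=0$ at these terms.

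We describe $W$ near such a term, using $\sigma=y-\log x$. If $\bar\alpha_i=1$, the condition $\hol(p,y)\in L$ forces $R_i(p)=0$, so no twisting takes place along $\alpha_i$. By Goldman's theorem \cite{Gol}, twisting along a simple curve by the exponentials of multiples of a logarithm of its holonomy is the Hamiltonian flow of the corresponding $\ell^2$, up to a universal factor. So $(p,y)\in W$ says that the flow of $\kappa_0H_\alpha$ carries $p$ into $S$ in time $\sigma$, for a constant $\kappa_0\neq0$. The fibres of $P$ are transversal to $S$. Hence $W$ is locally the graph of a holomorphic function of $(x,b,y)$. On it, $\sigma=0$ gives the Schottky structures, and there
$$\partial_y\,t_a(\hol(p,y))=\kappa_0\,\xi_{H_\alpha}(t_a).$$

Let $W^\circ$ be the definable set of all points near which $W$ is such a graph. Lift the vector fields of $Z$ to $W^\circ$ so that they kill $\sigma$; thus $x\partial_x$ lifts to $x\partial_x+\partial_y$. The lifts are definable. Evaluate $F$ on the functions $t_a(\hol(p,y))$ using these lifts. Away from the poles of the coefficients, this gives a definable holomorphic function $\Phi$. Near the terms of our sequence, $\Phi$ vanishes on $\sigma=0$, and there $\partial_y\Phi=\kappa_0D_F\xi_{H_\alpha}\neq0$.

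The definable complex manifold $\{\Phi=0,\ \partial_y\Phi\neq0\}$ has finitely many components, so one of them contains infinitely many terms. The identity $x=e^y$ holds on an open part of this component, and hence on all of it. Its image under $(\re y,|x|)$ is a definable part of the graph of the exponential function, on which $\re y$ is unbounded. This contradicts \ref{omin}.
\end{proof}

\section{Iterated twists}

Fix a cusp $\alpha$ and a closed curve $\beta$, and put $\gamma_n=\theta_\alpha^n(\beta)$. We can write $\gamma_n=a_1^n\cdots a_k^n\beta$, where the $a_j$ are conjugates of elements $\alpha_i^{\pm m_i}$.

\begin{se}[Linear words]\label{words}
A \emph{linear word} is a sequence $n\mapsto u_1^n\cdots u_s^nb$ in $\Gamma$. Linear words form a group, since $bu^n=(bub^{-1})^nb$. By deleting trivial letters $u_j$ and merging adjacent ones that commute, we make a word \emph{reduced}. Conjugating by a linear word, we can then bring $\bar\gamma_n$ to one of these forms:
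\begin{enumerate}
\item[(i)] $w_n=u_1^n\cdots u_s^nb$ is reduced, $s\geq1$, and $u_s$ does not commute with $u_{s+1}:=bu_1b^{-1}$;
\item[(ii)] $w_n=u^nb$, where $u$ and $b$ commute and may be trivial.
\end{enumerate}
Indeed, suppose that $u_s$ and $u_{s+1}$ commute. If $s\geq2$, conjugation by $u_1^n$ shortens the word. If $s=1$, then $b$ commutes with $u_1$, because $\Gamma$ is free.

We call $(\alpha,\beta)$ \emph{elementary} if (ii) can be reached. In both forms, each non-trivial letter is a product of commuting conjugates of non-trivial elements $\bar\alpha_i^{\pm1}$. Recall also that non-commuting elements of a Schottky group have no common fixed point.
\end{se}

From now on assume that $\bar\gamma_n\neq1$ for large $n$; otherwise $\bar\gamma_n=1$ for all $n$. The next lemma controls the branch of the logarithm $\ell_{\gamma_n}$.

\begin{lem}\label{branch}
At a given point of $\T$, we have $\ell_{\gamma_n}=c_1n+c_0+o(1)$ as $n\to\infty$ through the multiples of some integer $n_0$.
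\end{lem}

\begin{proof}
Let $e_n=h_nw_n^\pm$, with $h_n$ a linear word. We claim that $e_n$ is either eventually constant, or of the form $v_1^n\cdots v_l^ne_n^*$ with a reduced word, $l\geq1$, and $e_n^*$ converging to a point not fixed by $v_l$. In case (ii) this is clear, since $w_n^\pm$ is eventually constant. In case (i) we have $w_n^+\to u_1^+$. Write $h_nw_n^+=h_nw_n^jw_n^+$, with $j$ so large that reduction does not affect the last letter. The point $w_n^-$ is treated in the same way, using $w_n^{-1}$.

In the second alternative, $e_n\to v_1^+$, and $v_1^{-n}e_n$ converges to a point not fixed by $v_1$. So $e_n$ always converges. Moreover, given $u\neq1$, either $e_n$ is eventually a fixed point of $u$, or there is $\kappa\in\Q$ such that $u^{-\kappa n}e_n$ converges to a point not fixed by $u$, for $n$ suitably divisible.

By \eqref{cocycle}, $\ell_{\gamma_n}$ is a sum of terms $c(\beta;e_n,e_n')$ and $c(a^n;e_n,e_n')$, with sequences of this kind. The first term converges. If $\bar a=1$, the second is $n\,c(a;e_n,e_n')$, and $c(a;e_n,e'_n)\in2\pi i\Z$ is eventually constant.

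If $\bar a=u\neq1$, normalize so that $u(w)=qw$ with $|q|>1$. We must integrate $d\log(w-e_n)$ over $n$ turns of a $u$-invariant spiral. The points $e_n=0$ and $e_n=\infty$ contribute $n\ell_a$ and $0$. Otherwise, translate by $u^{-\kappa n}$. The pole then converges in $\C^*$, and we integrate over the turns numbered $-\kappa n\leq j<(1-\kappa)n$. The $j$-th turn contributes $\ell_a+O(|q|^{-j})$ for $j\geq0$ and $O(|q|^j)$ for $j<0$, uniformly in $n$. The lemma follows by dominated convergence.
\end{proof}

\begin{se}[Expansions]\label{exp}
Let $E$ be the additive group of functions on $\tZ$ generated by the $\frac12\ell_{\alpha_i}$. Its elements tend to zero in the cusp, so the non-zero ones are not constant. We work near a \emph{general} point $z_0\in\tZ$, that is, one outside a suitable countable union of proper real analytic subsets. In particular $\re\mu(z_0)\neq0$ for $0\neq\mu\in E$.

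An \emph{expansion} is a finite sum of terms $n^je^{n\mu}\varphi$. Here $\mu\in E$, and $\varphi$ is a convergent power series in $z-z_0$ and finitely many $e^{-n\mu'}$ with $\mu'\in E$ and $\re\mu'(z_0)>0$. Expansions are stable under products and under differentiation in $z$. Collecting terms gives a series $\sum c_\mu(n,z)e^{n\mu(z)}$ whose coefficients are polynomials in $n$. If it vanishes for all large $n\in n_0\Z$, then every $c_\mu$ vanishes, because at a general point the first non-zero term would dominate.
\end{se}

\begin{prop}\label{asym}
For a suitable $n_0$ and all large $n\in n_0\Z$, the quantities $f(n)=\tr\gamma_n$ and $\eta(n)=\xi_{\tr\gamma_n}$ are finite sums
$$f(n)=\sum A_\mu e^{n\mu},\qquad\eta(n)=\sum(B_\mu+nC_\mu)e^{n\mu},$$
and we have expansions
\begin{equation}\label{formula}
\ell_{\gamma_n}=\ell(n)+2\pi i\kappa n,\qquad\xi_{\gamma_n}=\frac{2\eta(n)}{\sqrt{f(n)^2-4}} .
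\end{equation}
Here $\kappa\in\Q$, and $\ell(n)=2n\mu_0+c(z)+\varepsilon(n)$ is a solution of $4\cosh^2(\ell/2)=f^2$ in which $\varepsilon$ decays exponentially. If $(\alpha,\beta)$ is not elementary, then $\re\mu_0>0$ and $\varepsilon(\,\cdot\,,z_0)\neq0$.
\end{prop}

\begin{proof}
Take $n$ even. The formulas for $f$ and $\eta$ follow by computing the powers $a_j^n$ in a first order deformation of the representation. In case (ii), the equation for $\ell$ has an affine solution.

In case (i), let $\pm e^{\mu_j}$ be the larger eigenvalue of $u_j$, with $\mu_j\in E$, and put $\mu_0=\mu_1+\dots+\mu_s$. Choose unimodular eigenbases for $u_1,\dots,u_s$, and for $u_{s+1}$ take the image under $b$ of the first one. Let $p_j,p_j'$ be the diagonal entries of the transition matrix between the bases for $u_j$ and $u_{j+1}$. They are non-zero, since $u_j$ and $u_{j+1}$ have no common fixed point. The extreme terms of $f$ are $(\prod p_j)e^{n\mu_0}$ and $(\prod p_j')e^{-n\mu_0}$. This gives the expansions of $\ell$ and of $(f^2-4)^{-1/2}$.

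If $\varepsilon$ vanishes at a general point, then $\prod p_jp_j'=1$ there, and hence on all of $\tZ$. Recall J{\o}rgensen's inequality \cite{Jor}, valid for non-commuting $u,v\in\Gamma$:
\begin{equation}\label{jor}
|\tr^2u-4|+|\tr[u,v]-2|\geq1 .
\end{equation}
A direct computation gives
$$|\tr[u_j,u_{j+1}]-2|=|\tr^2u_j-4|\,|\tr^2u_{j+1}-4|\,|p_jp_j'(p_jp_j'-1)|.$$
In the cusp, $\tr^2u_j\to4$ for all $j$. So every $p_jp_j'$ tends to infinity, a contradiction.

In both cases $\ell_{\gamma_n}-\ell(n)$ lies in $2\pi i\Z$, so it does not depend on $z$. By Lemma \ref{branch} it is eventually affine on $n_0\Z$. We absorb its constant term in $c(z)$. The formula for $\xi_{\gamma_n}$ is the chain rule.
\end{proof}

\section{One-parameter families}

In this section $Z$ is a curve, and we assume that \emph{the Jacobian degenerates}. This means that at some missing point of $Z$ it does not have potentially good reduction. Equivalently, some vanishing cycle is non-zero in homology.

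\begin{lem}\label{pair}
There are cusps $\alpha,\beta$ and a vanishing cycle $\beta_1$ of $\beta$ such that $(\alpha,\beta_1)$ is not elementary.
\end{lem}

\begin{proof}
Passing to a finite cover of $Z$, we may assume that the image of $\Pi$ in $\mathrm{GL}(H_1(\Sigma,\Q))$ has connected Zariski closure. Let $V\neq0$ be the span of all vanishing cycles. Let $V_0$ be the kernel of $H_1(\Sigma,\Q)\to H_1(\Gamma,\Q)$, which is Lagrangian. The map
$$N_\alpha=\theta_\alpha-1=\pm\sum m_i\langle\,\cdot\,,\alpha_i\rangle\alpha_i$$
has the span of the $\alpha_i$ as its image, since $m_i>0$. The monodromy representation is semisimple \cite[4.2.6]{Del}. An invariant complement of $V$ is killed by every $N_\alpha$, so $V=\sum_\alpha N_\alpha V$. Thus $V$ is not isotropic, and $V\not\subset V_0$.

We obtain a cusp $\alpha$ and a vanishing cycle $\beta_1$ with $N_\alpha\beta_1\notin V_0$. The conditions $N_\alpha h\beta_1\notin V_0$ and $h\beta_1\notin V_0$ on $h\in\Pi$ are Zariski open. The first holds for $h=1$, and the second for $h=1$ or $h=\theta_\alpha$. So after translating $\beta_1$ we also have $\beta_1\notin V_0$, and in particular $\bar\beta_1\neq1$. The set
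$$\Pi'=\{h\in\Pi:N_{h\alpha}\beta_1\notin V_0\}$$
is Zariski open and non-empty. By noetherianity, finitely many of its right translates cover $\Pi$.

Suppose that $(h\alpha,\beta_1)$ is elementary for all $h\in\Pi'$. The letter $u$ in \ref{words}(ii) is non-trivial, as one sees in $H_1(\Gamma,\Q)$. Hence $\bar\beta_1$ commutes with a conjugate $u_h\neq1$ of some $\overline{h\alpha_i}$. Fix $v\in\Gamma$ that does not commute with $\bar\beta_1$, and consider the holomorphic function
$$\psi=\frac{\tr[\bar\beta_1,v]-2}{\tr^2\bar\beta_1-4}=\frac{\tr[u_h,v]-2}{\tr^2u_h-4}$$
on $\tZ$. The two quotients agree because $\bar\beta_1$ and $u_h$ have the same fixed points. By \eqref{jor}, we have $|\tr^2u_h-4|(1+|\psi|)\geq1$. Using the uniformity in Lemma \ref{koebe}, we find for every $R$ a point $z_R$ in the cusp $\alpha$ with
$$|\psi(hz_R)|\geq R\quad\text{for all }h\in\Pi'.$$

The smaller eigenvalue of a non-trivial element of $\Gamma$ is a bounded holomorphic function on $\tZ$. So the non-constant function $\psi$ is a quotient of bounded holomorphic functions. Therefore $\tZ$ is a disk, and $\psi$ has finite non-tangential limits almost everywhere.

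Since $\Pi$ is a lattice, all but countably many boundary points are non-tangential limits of a sequence $h_jz$ with $h_j\in\Pi$. This property survives a bounded hyperbolic displacement of the sequence. So we can take $h_j\in\Pi'$ and $z=z_R$. The limits of $\psi$ then have absolute value at least $R$ for every $R$, which is absurd.
\end{proof}

\begin{thm}\label{AC}
Consider an algebraic family of complex curves of genus at least two over a curve $Z$, whose Jacobian degenerates. For any local holomorphic choice of Schottky uniformization, there is $\gamma\in\Gamma$ such that $\tr^2\gamma$ satisfies no algebraic differential equation over $\C(Z)$.
\end{thm}

\begin{proof}
Suppose the contrary. Choose finitely many functions $t_a$ of the form $\tr^2\gamma$ whose differentials span the cotangent spaces of $\T$. By \ref{indep} and Proposition \ref{key}, there are non-zero linear ordinary differential operators $D_a$ that kill $\xi_{H_\beta}(t_a)$ for all cusps $\beta$. Let $U$ be a small disk around a general point $z_0$, free of singular points of the $D_a$.

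Take $\alpha,\beta$ as in Lemma \ref{pair}. Apply Proposition \ref{asym} to those cycles $\beta_j$ for which $\theta_\alpha^n\beta_j$ is eventually non-trivial in $\Gamma$. This gives $f_j,\ell_j,\kappa_j$, and we write $\xi_j(n)$ for the second expression in \eqref{formula}. Put
$$\Xi(n,z)=\sum_jm_j\bigl(\ell_j(n)+2\pi i\kappa_jn\bigr)\xi_j(n),$$
where the $m_j$ are the weights of $\beta$. For large $n\in n_0\Z$, this is half the vector field attached to the cusp $\theta_\alpha^n\beta$, so $D_a(\Xi(t_a))=0$. By \ref{exp}, the equation also holds for complex $n$. It persists under analytic continuation in the complement of the divisors $f_j^2=4$ in $\C\times U$. Consequently, \emph{for fixed $n$, no branch of $\Xi$ has monodromy in $z\in U$.} We will contradict this.

First, $f_1(\,\cdot\,,z_0)^2-4$ has infinitely many zeros of odd order. Indeed, $\ell_1$ branches only at such zeros, its branches have the form $\pm\ell_1+2\pi ik$, and $\re\ell_1=O(1+|n|)$. If there were finitely many, then for some real $k'$ the function $\ell_1-k'\log n$ would be single valued in $\sqrt n$ near infinity. By the bound on its real part it would be meromorphic there. This is incompatible with the exponential decay of $\varepsilon\neq0$.

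Second, there are only finitely many $n\in\C$ for which $f_1(n,\cdot\,)\equiv\pm2$. Such an identity is a linear relation between the non-zero terms of the exponential sum $f_1\mp2$. Their Wronskian in $z$ is an exponential times a polynomial in $n$. The leading coefficient of this polynomial is a non-zero multiple of the Vandermonde determinant of the distinct functions $d\mu/dz$.

Let $n_1$ be a zero of odd order outside this finite set. The divisor of $f_1^2-4$ has a local component $\mathcal D$ of odd multiplicity through $(n_1,z_0)$, and $n$ is not constant on $\mathcal D$. Let $I\ni1$ be the set of $j$ for which $f_j^2-4$ has odd order along $\mathcal D$. Take any branch of $(\ell_j,\xi_j)_j$ near a general point of $\mathcal D$. For $j\in I$, the function $\ell_j$ has a constant limit $e_j\in2\pi i\Z$ on $\mathcal D$. A small loop around $\mathcal D$ with $n$ fixed sends $(\ell_j,\xi_j)$ to $(2e_j-\ell_j,-\xi_j)$ for $j\in I$, and does nothing for the other $j$. Since $\Xi$ is unchanged,
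$$\sum_{j\in I}m_j(e_j+2\pi i\kappa_jn)\,\xi_j(n)=0 .$$
Continue this relation to large $n\in n_0\Z$. There the $\xi_j(n)$ are independent, by Corollary \ref{free} for the cusp $\theta_\alpha^n\beta$. Hence $e_1=0$.

So every branch of $\ell_1(\,\cdot\,,z_0)$ vanishes at $n_1$. The branches therefore agree up to sign, and $\ell_1^2$ is entire. Since $\re(\ell_1^2)\leq(\re\ell_1)^2=O(1+|n|^2)$, it is a polynomial, by the Borel--Carath\'eodory inequality. But it is not zero, and it vanishes at infinitely many points $n_1$.
\end{proof}

\section{Equivariant families}

\begin{se}
Let $N\subset\PGL(2,\C)$ contain the Schottky group $\Gamma$ as a normal subgroup of finite index, and put $G=N/\Gamma$. Let $Y^\circ$ be the quotient surface $\Sigma/G$ minus the branch points. The fixed locus $\T^G$ is the Teichm\"uller space of $Y^\circ$. We assume that its dimension $d$ is positive.

Take for $Z$ the corresponding component of the moduli space of curves with $G$-action and a level structure. Then $\tZ=\T^G$, and $\Pi$ maps to a subgroup of finite index in the mapping class group of $Y^\circ$. By a \emph{curve on $Y^\circ$} we mean an essential non-peripheral simple closed curve. Pinching such a curve $a$ gives a cusp $\alpha$. Its vanishing cycles are the isotopy classes of the components of the preimage of $a$. They form one $G$-orbit and have equal weights.

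The fixed locus $P^G$ is a connected symplectic manifold, in which $S^G$ and the fibres are Lagrangian. From now on we form $\xi_H$ inside $P^G$. For $G$-invariant $H$ this changes nothing, and \eqref{split} remains valid. On $P^G$, the function $H_\alpha$ is a positive multiple of $\ell_{\alpha_1}^2$ if $\bar\alpha_1\neq1$.

Holonomy maps $P^G$ locally biholomorphically to an irreducible component $\M$ of the character variety of the orbifold $\Sigma/G$. The Fuchsian points form a totally real submanifold of $\M$ of maximal dimension. So they are Zariski dense, and the pure mapping class group of $Y^\circ$ preserves $\M$.
\end{se}

\begin{lem}\label{dense}
The $\Pi$-orbit of any $\rho\in\hol(S^G)$ is Zariski dense in $\M$.
\end{lem}

\begin{proof}
It suffices to treat the pure mapping class group. Traces of simple closed curves generate the ring of $\SL(2)$-characters of a surface group \cite{GX}. So the $d\tr a$, for curves $a$ on $Y^\circ$, span $T_\rho^*\M$. Call $a$ loxodromic if $\rho(a)$ is. We claim that the loxodromic curves suffice.

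If $b$ is not loxodromic, it has finite order in $N$. Then $d\tr b$ lies in the conormal space of $S^G$, which is Lagrangian. If $d\tr b\neq0$, then $\tr b$ has a non-zero Poisson bracket at $\rho$ with some $\tr a$, and this $a$ must be loxodromic. So $\tr b$ is a non-constant Laurent polynomial along the twist flow of $a$. Let $b_n$ be the image of $b$ under the $n$-th power of the Dehn twist in $a$. Then $\tr\rho(b_n)\to\infty$ as $n\to+\infty$ or as $n\to-\infty$, so $b_n$ is loxodromic on a half-line. The sequence $d\tr b_n$ is an exponential polynomial in $n$. Hence $d\tr b$ lies in the span of its terms on that half-line, which proves the claim.

If $a$ is loxodromic and $\rho'$ is near $\rho$, the powers of $\rho'(a)$ are Zariski dense in its centralizer. So near $\rho$, the Zariski closure of the orbit is invariant under the twist flow of $a$. Finitely many of these flows span $T_\rho\M$, so the closure has non-empty interior.
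\end{proof}

Call a curve $a$ on $Y^\circ$ \emph{good} if $(\alpha,\beta_1)$ is non-elementary for the cusps $\alpha,\beta$ attached to $a$ and to some other curve $b$. This implies $\bar\alpha_1\neq1$.

\begin{lem}\label{good}
At any $\rho\in\hol(S^G)$, no non-zero homogeneous polynomial on $T_\rho^*\M$ vanishes at the covectors $d\ell_{\alpha_1}$ of all good curves.
\end{lem}

\begin{proof}
Fix the degree $e$, and work first at a Fuchsian point. By \cite[Theorem 5.1]{Thu}, taking the differential of hyperbolic length is a homeomorphism from the measured laminations on $\Sigma$ to the real cotangent space of Teichm\"uller space. It is $G$-equivariant, and $G$-invariant laminations are limits of weighted preimages of curves on $Y^\circ$. So there is a finite set of curves $a$ for which the powers $(d\tr^2\alpha_1)^e$ span $\mathrm{Sym}^eT^*\M$ at this point.

For each of them, choose a curve $b$ that meets it essentially. Let $l_n$ be a logarithm of the multiplier of $\theta_\alpha^n\beta_1$, and put
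$$\Delta_{a,b}=\prod_\pm\bigl(\cosh2l_1-\cosh(l_0\pm l_2)\bigr).$$
This is a polynomial in the $\cosh l_n$, so it is a regular function on $\M$. It vanishes at $\rho$ if $(\alpha,\beta_1)$ is elementary. At the Fuchsian point, take for $l_n$ the hyperbolic length. It is strictly convex in $n$ \cite{Ker}, has bounded increments, and tends to infinity. After replacing $b$ by a high twist, we have $|l_0-l_2|<2l_1<l_0+l_2$, so $\Delta_{a,b}\neq0$ there.

The spanning condition and the conditions $\Delta_{a,b}\neq0$ thus define a non-empty Zariski open subset of the smooth locus of $\M$. By Lemma \ref{dense}, it contains $h\rho$ for some $h\in\Pi$. The curves $h^{-1}a$ are good, and the $e$-th powers of their covectors span at $\rho$.
\end{proof}

\begin{thm}\label{BC}
For every finite extension $N\subset\PGL(2,\C)$ of a Schottky group of rank at least two, the algebraic and the analytic deformation parameters are differentially independent.
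\end{thm}

\begin{proof}
Suppose not. By \ref{indep} and Proposition \ref{key}, there is a non-zero linear differential operator $D$, from vector fields on $\T^G$ to functions, that kills $\xi_{H_\beta}$ for all cusps $\beta$. Let $e$ be its order. Its principal symbol $\sigma_D(\vartheta,\xi)$ is homogeneous of degree $e$ in the covector $\vartheta$ and linear in the vector $\xi$.

Let $a$ be good, with $\alpha,\beta$ as in the definition, and put $\gamma_n=\theta_\alpha^n\beta_1$. Then $D(\ell_{\gamma_n}\xi_{\gamma_n})=0$ for large $n$. All $\ell_{\alpha_i}$ agree on $P^G$. So $\tr\gamma_n$ is a Laurent polynomial in $u=e^{-n\ell_{\alpha_1}/2}$, with coefficients that are holomorphic on an open subset of $P^G$ and independent of $n$. Proposition \ref{asym} and the chain rule give
$$\ell_{\gamma_n}=n\ell'+c+\sum_{m\geq1}\varepsilon_mu^m,\qquad
\xi_{\gamma_n}=n\Bigl(c'-\sum_{m\geq1}\frac m2\,\varepsilon_mu^m\Bigr)\xi_{\alpha_1}+\chi(u).$$
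Here $\re\ell'>0$, $c'$ is a constant, and $\chi$ is a Laurent series whose coefficients do not depend on $n$. Moreover $\varepsilon_m\neq0$ for some $m$.

For this $m$, the coefficient of $n^{e+2}u^m$ in $D(\ell_{\gamma_n}\xi_{\gamma_n})$ is
$$(-m/2)^{e+1}\,\ell'\,\varepsilon_m\,\sigma_D(d\ell_{\alpha_1}|_{S^G},\xi_{\alpha_1}).$$
It vanishes by \ref{exp}. By \eqref{split}, we can regard $\sigma_D$ as a homogeneous polynomial on $T_\rho^*\M$, and we have just shown that it vanishes at the covectors of all good curves. Lemma \ref{good} gives $\sigma_D=0$, a contradiction.
\end{proof}

\section{Mumford curves}\label{mumford}

\begin{se}\label{ich}
We pass to valued fields by means of Ichikawa's generalized Tate curve \cite[\S3]{Ich}. Let $\Delta$ be a stable graph of genus $g$. Take coordinates $x$ for the positions of the nodes on a configuration of lines with dual graph $\Delta$, and a variable $y_e$ for each edge. There are a localization $A$ of $\Z[x]$, a stable curve $C_\Delta$ over $A[[y]]$, and a group $\Gamma_\Delta(x,y)\cong\pi_1(\Delta)$ of matrices over $\Q(x,y)$, with the following properties.
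\begin{enumerate}
\item[(a)] The fibres over $y=0$ are the stable curves with rational components and dual graph $\Delta$, and $C_\Delta$ is a universal deformation of each of them.
\item[(b)] A specialization to a complete valuation ring with $0<|y_e|<1$ gives the Mumford curve with Schottky group $\Gamma_\Delta(x,y)$.
\item[(c)] For complex $x$ and small $y$ one obtains a complex analytic family. Its fibres with all $y_e\neq0$ are uniformized by the Schottky groups $\Gamma_\Delta(x,y)$.
\end{enumerate}
\end{se}

\begin{thm}\label{A}
Let $k$ be a field of characteristic zero. Let $X$ be a Mumford curve of genus at least two over $k((z))$ whose moduli point is algebraic over $k(z)$. Then the multiplier of some element of its Schottky group satisfies no algebraic differential equation over $k(z)$.
\end{thm}

\begin{proof}
We may assume that $k$ is algebraically closed, and we may replace $z$ by a root. Then $X$ comes from a stable family over an algebraic curve, by completion at a point with local parameter $z$. Suppose that all multipliers, equivalently all $\tr^2\gamma$, satisfy algebraic differential equations. The family and these equations are defined over a countable algebraically closed field $k_0\subset k$.

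By (a), the completed family is induced from some $C_\Delta$ by series $x(z),y(z)$ over $k_0$. By (b) and the uniqueness of Mumford's uniformization \cite{Mum}, the Schottky group of $X$ is conjugate to $\Gamma_\Delta(x(z),y(z))$.

Embed $k_0$ in $\C$. The family in (c) is a universal analytic deformation, so the series $x(z),y(z)$ converge. For small $z\neq0$, the same matrices therefore give a Schottky uniformization of the complex algebraic family. Its Jacobian degenerates to a torus at $z=0$. This contradicts Theorem \ref{AC}.
\end{proof}

\begin{thm}\label{B}
Let $K$ be a complete algebraically closed non-archimedean field of characteristic zero. Let $X$ be a Mumford curve of genus at least two over $K$, and let $G\subset\mathrm{Aut}(X)$ have order invertible in the residue field. Then, on the equivariant deformation space of $(X,G)$, the functions
$$\frac{\partial^{|I|}\lambda_a}{\partial t^I}\qquad(1\leq a\leq d,\ |I|\geq0)$$
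are algebraically independent over $K(t_1,\dots,t_d)$.
\end{thm}

\begin{proof}
By \ref{indep}, we may take the $t_a$ of the form $\tr^2\gamma$ with $\gamma\in\Gamma$. Likewise we may take for the $\lambda_a$ quotients of sections of an ample bundle on the moduli space of stable curves of genus $g$.

The group $G$ acts on the stable reduction of $X$. So it acts on the universal formal deformation space of this reduction over a coefficient ring, which has coordinates $x,y$ by (a). The action preserves the smooth subspace $y=0$. Since $|G|$ is invertible, the fixed loci in the whole space and in this subspace are both formally smooth. The generic fibre of the first is therefore an open polydisk $B$. It has dimension $d$, and it contains the point $X$ as well as a point $o$ with $y=0$. No $y_e$ vanishes identically on $B$.

By (b), the $t_a$ and the $\lambda_a$ are meromorphic on $B$. A differential relation between them near $X$ thus holds on all of $B$, and so in the fraction field of the complete local ring at $o$. By (a), this ring is the equivariant deformation ring of the stable curve $X_o$ over $K$. The pair $(X_o,G)$, the functions and the relation are defined over a countable subfield, which we embed in $\C$.

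The relation now holds on the $G$-fixed locus of the complex family (c). On its smooth fibres, $G$ permutes the vanishing cycles, and so preserves the kernel of the map from the fundamental group to $\pi_1(\Delta)$. Hence $G$ lifts to a finite extension of the Schottky group in $\PGL(2,\C)$. The fixed locus is its deformation space. The $t_a$ and the $\lambda_a$ are still parameters, since their Jacobian determinants are given by the same non-zero series. This contradicts Theorem \ref{BC}.
\end{proof}

\begin{cor}\label{four}
Let $N\cong\Z/m*\Z/n$, with $m,n\geq2$, be a discontinuous subgroup of $\PGL(2,K)$, where $K$ is as above and $mn$ is invertible in the residue field. The cross ratio $\lambda(t)$ of the four branch points satisfies an algebraic differential equation in the analytic parameter $t$ if and only if $m=n=2$.
\end{cor}

\begin{proof}
The commutator subgroup of $N$ is a Schottky group of index $mn$ and rank $(m-1)(n-1)$. So Theorem \ref{B} applies unless $m=n=2$. In that case we have the Tate curve, and $\lambda$ is Legendre's modular function.
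\end{proof}

\begin{rem}
Theorem \ref{A} is false in characteristic $p$. The modular curves of $\mathcal D$-elliptic sheaves are defined over finite extensions of $\F_q(T)$. With enough level structure, their components are Mumford curves at $T=\infty$, and their Schottky groups come from units in quaternion algebras over $\F_q(T)$ \cite{BS}. All their multipliers are therefore algebraic. Our method uses complex numbers throughout, and it says nothing about the Artin--Schreier--Mumford curves of \cite{CKK}.
\end{rem}

\begin{small}
\begin{thebibliography}{99}
\bibitem{BDGP} K.~Barr\'e-Sirieix, G.~Diaz, F.~Gramain and G.~Philibert, \emph{Une preuve de la conjecture de Mahler-Manin}, Invent. Math. 124 (1996).
\bibitem{BB} P.-G.~Becker and W.~Bergweiler, \emph{Hypertranscendency of conjugacies in complex dynamics}, Math. Ann. 301 (1995).
\bibitem{BS} A.~Blum and U.~Stuhler, \emph{Drinfeld modules and elliptic sheaves}, in: Lecture Notes in Math. 1649, Springer, 1997.
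\bibitem{CL} S.~Cantat and F.~Loray, \emph{Dynamics on character varieties and Malgrange irreducibility of Painlev\'e VI equation}, Ann. Inst. Fourier 59 (2009).
\bibitem{CKK} G.~Cornelissen, F.~Kato and A.~Kontogeorgis, \emph{Three examples of the relation between rigid-analytic and algebraic deformation parameters}, arXiv:0809.4579.
\bibitem{Del} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).
\bibitem{DM} L.~van den Dries and C.~Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996).
\bibitem{Dum} D.~Dumas, \emph{Complex projective structures}, in: Handbook of Teichm\"uller theory II, EMS, 2009; arXiv:0902.1951.
\bibitem{Gol} W.~Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. 85 (1986).
\bibitem{GX} W.~Goldman and E.~Xia, \emph{Ergodicity of mapping class group actions on $\mathrm{SU}(2)$-character varieties}, in: Geometry, rigidity, and group actions, Univ. Chicago Press, 2011.
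\bibitem{Ich} T.~Ichikawa, \emph{Generalized Tate curve and integral Teichm\"uller modular forms}, Amer. J. Math. 122 (2000).
\bibitem{Jor} T.~J{\o}rgensen, \emph{On discrete groups of M\"obius transformations}, Amer. J. Math. 98 (1976).
\bibitem{Ker} S.~Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. 117 (1983).
\bibitem{Mah} K.~Mahler, \emph{On algebraic differential equations satisfied by automorphic functions}, J. Austral. Math. Soc. 10 (1969).
\bibitem{Mum} D.~Mumford, \emph{An analytic construction of degenerating curves over complete local rings}, Compositio Math. 24 (1972).
\bibitem{PT} J.~Poineau and D.~Turchetti, \emph{Schottky spaces and universal Mumford curves over $\Z$}, arXiv:2107.07884.
\bibitem{Thu} W.~Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, in: Collected works, vol.~I, AMS, 2022; arXiv:math/9801039.
\bibitem{Vol} J.~F.~Voloch, \emph{Transcendence of elliptic modular functions in characteristic $p$}, J. Number Theory 58 (1996).
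\end{thebibliography}
\end{small}

\end{document}
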